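\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\st}{\operatorname{st}}
\newcommand{\Ve}{\operatorname{Vert}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Lipschitz triangulation in o-minimal fields\\ with many standard part maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be an o-minimal field with theory $T$. We show that a closed definable
subset of $[-1,1]^n$ has a single triangulation, with $1$-Lipschitz inverse, that
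induces a triangulation of its standard part for all $T$-convex subrings at once,
and for finitely many further convex subrings with o-minimal residue field. We
determine exactly which sets of convex subrings can be treated simultaneously, and
prove an ambient version for arbitrary definable sets. It follows that compact
semialgebraic subsets of the unit cube of bounded complexity have bi-H\"older
triangulations with uniform exponent and constants.
\end{abstract}

\section{Introduction}

This paper strengthens the triangulation theorem of van den Dries and
Ma\v{r}\'{\i}kov\'{a} \cite{DM}. Throughout, $R$ is an o-minimal expansion of an
ordered field, $T$ is its theory, $I=[-1,1]$, and definability allows parameters.
A convex subring $V$ of $R$, possibly $R$ itself, has a maximal ideal $\m_V$, a
residue field $\bk_V$, and a standard part map $\st_V\colon V^n\to\bk_V^n$. We
write $\st_V X$ for $\st_V(X\cap V^n)$, and give $\bk_V$ the structure generated
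by the sets $\st_V X$ with $X$ definable. The subscript is dropped when $V$ is
fixed. The ring $V$ is {\em $T$-convex\/} if $f(V)\subseteq V$ for every
continuous $\emptyset$-definable $f\colon R\to R$.

We use the maximum norm $|x|$ on $R^n$. A set is {\em $V$-bounded\/} if the norms
of its points have an upper bound in $V$. A {\em $V$-complex\/} is a complex $K$
with $V$-bounded $|K|$ such that $\st K:=\{\st S: S\in K\}$ is again a complex. A
triangulation $\phi\colon X\to|K|$ of a $V$-bounded set is a
{\em $V$-triangulation\/} if $K$ is a $V$-complex and $\phi$ induces a
homeomorphism $\st X\to|\st K|$.

In \cite{DM} it is shown that closed $V$-bounded definable sets have
$V$-triangulations when $V$ is proper and $(R,V)$ satisfies an axiom scheme
$\Sigma$. Ma\v{r}\'{\i}kov\'{a} \cite{M2} later proved $\Sigma$ equivalent to the
o-minimality of $\bk_V$. Together these give the best result we know of. It
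concerns one ring $V$, and so controls the triangulation at one scale only: it
imposes no restriction on how distances inside $\m_V$ are distorted. This leads to
our question:

\medskip\noindent
{\em Can one triangulation serve many convex subrings, and can it be made
Lipschitz?}

\begin{theorem}\label{main}
Let $V_1,\dots,V_r$ be convex subrings with o-minimal $\bk_{V_i}$. Let
$X\subseteq I^n$ be closed and definable, with definable subsets $X_1,\dots,X_k$.
Then $X$ has a triangulation $(\phi,K)$ compatible with $X_1,\dots,X_k$ such that
$$|x-y|\le|\phi(x)-\phi(y)|\qquad(x,y\in X),$$
and $(\phi,K)$ is a $V$-triangulation for $V=V_1,\dots,V_r$ and for every
$T$-convex $V$.
\end{theorem}

\noindent
If $T$ has an exponentially bounded model on the real field, then one
triangulation serves {\em all\/} $V$ with o-minimal $\bk_V$; see
Proposition~\ref{expb}.

The exact condition on a set $\F$ of convex subrings involves only functions of
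one variable. Write $x\approx_V y$ for $|x-y|\in\m_V$. Given an increasing
$f\colon[0,1]\to[0,1]$, call $e\in[0,1]$ a {\em $V$-threshold for $f$\/} if
$e\in\m_V$ and $f(t)\approx_V f(e)$ for all $t\in\m_V$ with $t\ge e$.
(Increasing is meant in the weak sense.) The condition is:
\begin{enumerate}
\item[$\Sigma_\F$:] for each continuous increasing definable
$f\colon[0,1]\to[0,1]$ there is a finite set that contains, for every $V\in\F$,
a $V$-threshold for $f$.
\end{enumerate}
In this paper {\em Lipschitz\/} always means Lipschitz with a constant in $\N$. A
set is {\em semilinear\/} if it is a boolean combination of affine half-spaces
with coefficients in $R$. The full form of our result is the following.

\begin{theorem}\label{equi}
For a set $\F$ of convex subrings of $R$ the following are equivalent:
\begin{enumerate}
\item[$(1)$] $\Sigma_\F$;
\item[$(2)$] for all $n$ and all definable $X_1,\dots,X_k\subseteq R^n$ there is
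a definable Lipschitz homeomorphism $g\colon R^n\to R^n$ such that the sets
$g^{-1}(X_i)$ are semilinear and, for each $V\in\F$, we have $g(V^n)=V^n$ and $g$
induces a homeomorphism of $\bk_V^n$;
\item[$(3)$] for all $n$, every closed bounded definable $X\subseteq R^n$ with
definable subsets $X_1,\dots,X_k$ has a triangulation $(\phi,K)$ compatible with
these subsets such that $\phi^{-1}$ is $1$-Lipschitz and $(\phi,K)$ is a
$V$-triangulation for each $V\in\F$ for which $X$ is $V$-bounded;
\item[$(4)$] for all definable $X_1,X_2\subseteq[0,1]^2$, the square has a
triangulation compatible with $X_1,X_2$ that is a $V$-triangulation for each
$V\in\F$.
\end{enumerate}
\end{theorem}

\noindent
The sets in (2) need not be closed or bounded. Even for $\F=\{V\}$, part (2) and
the Lipschitz clause in (3) go beyond \cite{DM,M2}. Treating all scales at once
also has a consequence that mentions no valuation:

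\begin{corollary}\label{holder}
Let $(X_a)$ be a family of compact subsets of $[-1,1]^n$, definable in a
polynomially bounded o-minimal expansion of the real field. Then there are
$N\in\N$ and $C,\alpha>0$ such that each $X_a$ has a definable triangulation
$(\phi_a,K_a)$ with at most $N$ simplexes and
$$|x-y|\ \le\ |\phi_a(x)-\phi_a(y)|\ \le\ C|x-y|^{\alpha}\qquad(x,y\in X_a).$$
\end{corollary}

\noindent
The point is that $C$ does not depend on $a$. We cannot have $\alpha=1$ in
general: the inner and outer metrics are equivalent on a connected compact real
polyhedron, but not on the cusp $y^2=x^3$.

Section~2 verifies $\Sigma_\F$ for the rings in Theorem~\ref{main}, which is
therefore a special case of Theorem~\ref{equi}. Section~3 deals with semilinear
sets. Sections~4 and~5 supply the inductive step for $(1)\Rightarrow(2)$, and
Section~6 proves Theorem~\ref{equi}. In Section~7 we obtain
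Corollary~\ref{holder}, with a version for every o-minimal field, and answer a
question from \cite{DM} about Tietze extension.

\bigskip\noindent
{\bf Related work.} The main outside ingredient is Valette's theorem on regular
directions \cite{V1,V2}, stated as Fact~\ref{valette}. Valette used it for
triangulations that record bi-Lipschitz type by means of contraction functions
\cite{V1}, and for rectilinearizations adapted to one convex subgroup of $R$
\cite{V2}; the latter are in general not injective. Czapla \cite{Cz} used it to
get locally Lipschitz triangulations over $\R$, and Paw{\l}ucki \cite{Pa}
constructed $C^p$-triangulations in all o-minimal fields. These two triangulation
theorems concern an individual set and do not involve standard part maps. The
ordering of vertices in Section~3 is taken from \cite{DM}. The curve in
Lemma~\ref{talweg} is a talweg, as in Kurdyka \cite{Ku} and Daniilidis and
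Drusvyatskiy \cite{DD} over $\R$; such a curve is also used in \cite{M2}, in the
plane.

\bigskip\noindent
{\bf Further terminology.} As in \cite{DM}, simplexes are closed, and $S^\circ$ is
the interior of the simplex $S$ in its affine span. A {\em complex\/} $K$ is a
finite set of simplexes, closed under taking faces, in which two simplexes are
disjoint or meet in a common face. Its union is $|K|$ and its vertex set is
$\Ve(K)$. A {\em triangulation\/} $(\phi,K)$ of $X\subseteq R^n$ consists of a
complex $K$ in $R^n$ and a definable homeomorphism $\phi\colon X\to|K|$. It is
{\em compatible\/} with $Y\subseteq X$ if $\phi(Y)$ is a union of sets $S^\circ$,
$S\in K$. We write $\Gamma(f)$ for the graph of $f$, $\bd X$ for the boundary of
$X$, and $d(x,Y)$ for the distance from $x$ to $Y$. Basic o-minimality is used as
in \cite{book}. In particular, semilinear sets are closed under projection, and a
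function with semilinear graph is affine on the members of a finite semilinear
partition of its domain.

A map $f$ is {\em $V$-continuous\/} if $x\approx_V y$ implies
$f(x)\approx_V f(y)$. A Lipschitz map is $V$-continuous for every $V$. A
$V$-continuous $f\colon X\to V^m$ with $X\subseteq V^n$ {\em induces\/} the map
$\st x\mapsto\st f(x)$ on $\st X$. The next observation is essentially Lemma~1.4
of \cite{DM}.

\begin{lemma}\label{cont}
Let $f\colon R^n\to R^n$ be definable and continuous with $f(V^n)\subseteq V^n$.
If $f|V^n$ is $V$-continuous, then the induced map $\bk^n\to\bk^n$ is continuous.
\end{lemma}
\begin{proof}
We may assume $V\ne R$. Fix $a\in V^n$ and $\epsilon\in V$ with $\epsilon>\m$.
Consider the $\delta\in(0,1]$ such that $|f(x)-f(a)|\le\epsilon$ whenever
$|x-a|\le\delta$. They form a definable set containing $\m^{>0}$. As $\m$ has no
supremum in $R$, one of them satisfies $\delta>\m$.
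\end{proof}

\section{Rings satisfying $\Sigma_\F$}

For proper $V$, condition $\Sigma(1)$ of \cite{DM} amounts to this: for each
definable $f\colon I\to I$ there is $e\in\m^{>0}$ with $f(t)\approx f(e)$ for all
$t\in\m^{>e}$. By the monotonicity theorem it is equivalent to $\Sigma_{\{V\}}$,
and by \cite[Theorem~1.2]{M2} it is equivalent to o-minimality of $\bk_V$. For
$V=R$ the element $0$ is always a threshold. Hence
$$\Sigma_{\{V\}}\ \Longleftrightarrow\ \bk_V\text{ is o-minimal}.$$
Clearly $\Sigma_\F$ and $\Sigma_{\F'}$ together give $\Sigma_{\F\cup\F'}$. So for
Theorem~\ref{main} it remains to treat the $T$-convex rings.

Let $V$ be $T$-convex. It contains the prime model, and by Zorn's lemma each
elementary substructure of $R$ contained in $V$ extends to a maximal such
substructure. We use the following results of van den Dries and Lewenberg
\cite{DL}.
\begin{enumerate}
\item[(T1)] If $M\preceq R$ is maximal subject to $M\subseteq V$, then
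$V=M+\m_V$. In particular $V$ is the convex hull of $M$.
\item[(T2)] If $M\preceq R$ and $V\cap M\ne M$, then $(M,V\cap M)\preceq(R,V)$.
\item[(T3)] The structure $\bk_V$ is o-minimal.
\end{enumerate}

\begin{proposition}\label{tconv}
The set $\F$ of all $T$-convex subrings of $R$ satisfies $\Sigma_\F$.
\end{proposition}
\begin{proof}
Let $f$ be as in $\Sigma_\F$, defined over $a_1,\dots,a_p$, and let $M\preceq R$
be the definable closure of these parameters. For $V\in\F$ the ring $V\cap M$ is
$T$-convex in $M$.

We claim that $M$ has only finitely many $T$-convex subrings. They are linearly
ordered by inclusion, so let $W_0\subsetneq\dots\subsetneq W_r$ be among them.
Choose successively $M_0\subseteq\dots\subseteq M_r$ with $M_i\preceq M$ maximal
in $W_i$. By (T1) these inclusions are strict. Since $M$ has rank at most $p$ with
respect to definable closure, we get $r\le p$, as claimed.

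For each proper $T$-convex $W\subseteq M$, (T3) provides a $W$-threshold $e_W$ for
$f$ in $M$. By (T2), $e_W$ is a $V$-threshold whenever $V\in\F$ and $V\cap M=W$.

There remain the $V\in\F$ that contain $M$. For these, $0$ is a threshold. Indeed,
take $M'\preceq R$ maximal with $M\subseteq M'\subseteq V$, and let
$0\le t\in\m_V$. For each positive $\epsilon\in M'$ there is a positive
$\delta\in M'$ with $f(\delta)-f(0)<\epsilon$, and $t<\delta$. Thus $f(t)-f(0)$ is
below all positive elements of $M'$, so it lies in $\m_V$ by (T1).
\end{proof}

\noindent
An expansion of the real field is {\em exponentially bounded\/} if each definable
function $\R\to\R$ is eventually bounded by an iterate of $\exp$.

\begin{proposition}\label{expb}
Suppose $T$ is the theory of an exponentially bounded o-minimal expansion of the
real field. Then the set $\F$ of all $V$ with o-minimal $\bk_V$ satisfies
$\Sigma_\F$. If the expansion is polynomially bounded, $\F$ contains every convex
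subring.
\end{proposition}
\begin{proof}
In the polynomially bounded case each continuous $\emptyset$-definable
$f\colon R\to R$ satisfies $|f(x)|\le(2+|x|)^N$ for some $N\in\N$, so all convex
subrings are $T$-convex. Otherwise $\exp$ is definable by Miller's theorem
\cite{Mi}, and its differential equation makes it $\emptyset$-definable. Then $V$
is $T$-convex as soon as $\exp(V)\subseteq V$. If this inclusion fails,
$G=\{x\in V:\exp|x|\in V\}$ is a convex additive subgroup with $1\in G\ne V$. So
$\st G$ is a nonzero proper convex subgroup of $\bk_V$. It is definable, being a
projection of the standard part of the graph of $\exp|x|$, and hence $V\notin\F$.
Now apply Proposition~\ref{tconv}.
\end{proof}

\noindent
We do not know whether the first assertion holds for every o-minimal field.

\section{Complexes for semilinear sets}

Here we triangulate semilinear sets linearly, for all convex subrings at once. No
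hypothesis on residue fields is needed.

The standard part map commutes with taking convex hulls of finite subsets of
$V^n$. Suppose $K$ is a $V$-complex and $a$ is a vertex of $S\in K$. Then
$\{\st a\}\in\st K$ is contained in $\st S$, so it is a face of $\st S$. Thus
\begin{equation}\label{vert}
\text{the vertices of $\st S$ are the standard parts of the vertices of $S$.}
\end{equation}
It follows that subcomplexes of $V$-complexes are $V$-complexes.

The next construction, which comes from \cite[Chapter~8]{book}, works over any
ordered field. Let $K$ be a complex with a linear order on $\Ve(K)$. Let
$\xi_0\le\dots\le\xi_m$, $m\ge1$, be functions on $|K|$ that are affine on each
simplex. For a vertex $a$ put $a^j=(a,\xi_j(a))$. A {\em staircase\/} is a set
$$\{a_0^{j-1},\dots,a_p^{j-1},a_p^{j},\dots,a_q^{j}\}\qquad
(1\le j\le m,\ 0\le p\le q),$$
where $a_0<\dots<a_q$ are the vertices of a simplex of $K$. Let $L(K,\xi)$ consist
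of the convex hulls of the nonempty subsets of staircases.

\begin{lemma}\label{stair}
$L(K,\xi)$ is a complex with union
$$\{(x,y):x\in|K|,\ \xi_0(x)\le y\le\xi_m(x)\}.$$
For $S\in K$, the graph of $\xi_j$ over $S^\circ$ and the open band between
$\xi_{j-1}$ and $\xi_j$ over $S^\circ$ are unions of interiors of its simplexes.
\end{lemma}
\begin{proof}
Pass from $\xi_{j-1}$ to $\xi_j$ by changing the value at one vertex at a time, in
decreasing order of the vertices, always extending affinely on each simplex. This
refines $\xi_0,\dots,\xi_m$ to a sequence $\eta_0\le\dots\le\eta_M$ whose
consecutive terms differ at no more than one vertex. For $S\in K$ the graph of
$\eta_i|S$ is a simplex. If $\eta_{i-1}$ and $\eta_i$ differ at a vertex of $S$,
the closed band between them over $S$ is a simplex too, spanned by a staircase.
These two kinds of simplexes make up $L(K,\xi)$, which is closed under taking
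faces. Their interiors are the corresponding graphs and open bands over the sets
$S^\circ$. A nonnegative affine function on $S$ vanishes everywhere or nowhere on
$S^\circ$. Hence distinct simplexes have disjoint interiors, and all assertions
follow.
\end{proof}

\begin{lemma}\label{vstair}
Suppose $K$ is a $V$-complex in $R^n$, each $\approx_V$-class in $\Ve(K)$ is an
interval of the ordering, and the $\xi_j$ are $V$-continuous with values in $V$.
Then $L(K,\xi)$ is a $V$-complex.
\end{lemma}
\begin{proof}
The ordering descends to $\Ve(\st K)$, making $\st$ increasing on vertices. Each
$\xi_j$ induces a function $\bar\xi_j$ on $|\st K|$, which is affine on each
simplex by (\ref{vert}). Also by (\ref{vert}), the staircases of
$(\st K,\bar\xi)$ are exactly the standard parts of those of $(K,\xi)$. So
$\st L(K,\xi)=L(\st K,\bar\xi)$, and this is a complex by Lemma~\ref{stair} over
$\bk$.
\end{proof}

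\begin{proposition}\label{linear}
Let $P\subseteq R^n$ be closed, bounded and semilinear, with semilinear subsets
$P_1,\dots,P_k$. There is a complex $K$ with $|K|=P$ such that each $P_i$ is a
union of sets $S^\circ$, $S\in K$, and $K$ is a $V$-complex for every $V$ for
which $P$ is $V$-bounded.
\end{proposition}
\begin{proof}
The number $\max(\{1\}\cup\{|x|:x\in P\})$ is a unit in each such $V$. After
dividing by it, we need only consider sets $P$ bounded by an integer. For these we
use induction on $n$, the case $n=0$ being trivial.

Let $P_0:=P\subseteq R^{n+1}$. Write $P_0,\dots,P_k$ as boolean combinations of
half-spaces bounded by hyperplanes $H_1,\dots,H_r$, with normal vectors $\nu_s$ of
norm $1$. Let $O$ be the convex hull of $\Q$. Any $n+1$ of the vectors
$v_t=(1,t,\dots,t^n)$, $t\in\N$, are linearly independent over $\bk_O$. So for
each $s$ at most $n$ of them satisfy $\nu_s\cdot v_t\in\m_O$, and some $t$ has
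$\nu_s\cdot v_t\notin\m_O$ for all $s$. Apply an element of
$\mathrm{GL}_{n+1}(\Q)$ taking $v_t$ to the last basis vector; such maps preserve
$V$-complexes for all $V$. Each $H_s$ is now the graph of a Lipschitz affine
function.

Take $N\in\N$ with $P\subseteq B\times[-N,N]$, where $B=[-N,N]^n$. Truncate these
affine functions to $[-N,N]$, add the constants $\pm N$, and sort the values
pointwise. We get Lipschitz semilinear functions
$-N=\xi_0\le\dots\le\xi_m=N$. Each segment
$\{x\}\times(\xi_{j-1}(x),\xi_j(x))$ misses the hyperplanes, so it is contained in
or disjoint from each $P_i$. Apply the inductive assumption to $B$ and the
following semilinear subsets:
$$\{x\in B:(x,\xi_j(x))\in P_i\},\qquad
\{x\in B:\{x\}\times(\xi_{j-1}(x),\xi_j(x))\subseteq P_i\},$$
and the members of a finite partition of $B$ on which all $\xi_j$ are affine. Let
$K'$ be the resulting complex. By continuity each $\xi_j$ is affine on its
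simplexes.

The convex subrings of $R$ form a chain, so the relations $\approx_V$ restrict to
a finite chain of equivalence relations on $\Ve(K')$. Order the classes of the
coarsest, then the classes of the next within each of these, and so on. In the
resulting linear order all classes of all $\approx_V$ are intervals. By the two
lemmas, $L(K',\xi)$ is a $V$-complex for every $V$, and each $P_i$ is a union of
interiors of its simplexes. Let $K$ consist of those simplexes contained in $P$.
\end{proof}

\section{Sublevel Lemmas}

Condition $\Sigma_\F$ speaks of one variable only. To use it in dimension
$n\ge1$, we bound the motion of a family of sublevel sets by a single increasing
function. The first lemma involves no convex subring.

\begin{lemma}\label{talweg}
Let $h\colon I^n\to[0,1]$ be continuous and definable, with a zero, and put
$Z(t)=\{x\in I^n:h(x)\le t\}$. There are a finite $E_0\subseteq[0,1]$, an integer
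$N\ge1$, and a continuous increasing definable $f\colon[0,1]\to[0,N]$ such that
$$d(x,Z(t))\le f(s)-f(t)$$
whenever $0\le t\le s\le1$, $x\in Z(s)$ and $(t,s]\cap E_0=\emptyset$.
\end{lemma}
\begin{proof}
For $0<t<1$ and $x\in Z(t)$ define, in $R^{\ge0}\cup\{\infty\}$,
$$v(t,x)=\lim_{r\uparrow t}\frac{d(x,Z(r))}{t-r},\qquad
w(t)=\sup_{x\in Z(t)}v(t,x).$$
If $\gamma$ is a definable curve on an open interval with $\gamma(t)\in Z(t)$
throughout, then
\begin{equation}\label{speed}
v(t,\gamma(t))\le|\gamma'(t)|\quad\text{wherever $\gamma$ is differentiable.}
\end{equation}

\smallskip\noindent
{\em Claim.} $w(t)<\infty$ for all but finitely many $t$.

\smallskip\noindent
Otherwise $w=\infty$ on an open interval $J$. Definable choice gives a definable
family of curves $\gamma_c$ on $J$, for $c\in R^{>0}$, with
$\gamma_c(t)\in Z(t)$ and $v(t,\gamma_c(t))>c$. By (\ref{speed}) and cell
decomposition there is $l\in\N$ with the following property. For every $c$, the
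interval $J$ is a union of finitely many points and at most $l$ open intervals, on
each of which some coordinate of $\gamma_c$ is $C^1$ with derivative of absolute
value $>c$. These intervals have length at most $2/c$, by the mean value theorem.
So $J$ has length at most $2l/c$ for every $c>0$, which is absurd. The claim
follows.

\smallskip
Choose definably $\gamma(t)\in Z(t)$ with $v(t,\gamma(t))>w(t)-1$, for those $t$
where $w(t)$ is finite. Take a finite $E_0\supseteq\{0,1\}$ such that on each open
interval between consecutive points of $E_0$, the function $w$ is finite and all
coordinates $\gamma_i$ are $C^1$ and monotone. Let $f$ be the continuous function
with $f(0)=0$ which on each such interval differs by a constant from
$2t+\sum_i\pm\gamma_i(t)$, with signs making all summands increasing. Then $f$ is
definable, increasing, and bounded by an integer. By (\ref{speed}),
$$f'(t)\ge2+|\gamma'(t)|>w(t)\qquad(t\in[0,1]\setminus E_0).$$

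Now let $t,s,x$ be as in the statement. The definable set
$$D=\{(r,y):\ t\le r\le s,\ y\in Z(r),\ |x-y|\le f(s)-f(r)\}$$
is closed and bounded, and contains $(s,x)$. Take $(r,y)\in D$ with $r$ minimal.
If $r>t$, then $r\notin E_0$, so $v(r,y)<f'(r)$. For $r'\in(t,r)$ close to $r$ we
then find $y'\in Z(r')$ with $|y-y'|\le f(r)-f(r')$. This gives $(r',y')\in D$,
against minimality. Hence $r=t$, which proves the inequality.
\end{proof}

\begin{lemma}\label{levels}
Assume $\Sigma_\F$, and let $h\colon R^n\to R^{\ge0}$ be continuous and definable.
There is a finite $E\subseteq R^{\ge0}$ such that for all $V\in\F$ and $x\in V^n$
with $h(x)\in\m_V$, there are $e\in E\cap\m_V$ and $x'\approx_V x$ with
$h(x')\le e$.
\end{lemma}
\begin{proof}
The map $\kappa(x)=x/(1+|x|)$ is a homeomorphism $R^n\to(-1,1)^n$ with inverse
$z\mapsto z/(1-|z|)$. Define a continuous $\hat h\colon I^n\to[0,1]$ by
$$\hat h(z)=\min\{h(\kappa^{-1}(z)),\,1-|z|\}\ \text{ if }|z|<1,\qquad
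\hat h(z)=0\ \text{ if }|z|=1.$$
Take $E_0,N,f$ for $\hat h$ as in Lemma~\ref{talweg}. Let $E\subseteq[0,1]$ be a
finite set containing $E_0$ and, for each $V\in\F$, a $V$-threshold for $f/N$.

Let $V$ and $x$ be as in the statement, and let $e_1\in E$ be such a threshold.
Put $z=\kappa(x)$ and $s=\hat h(z)\in\m$. If $s\le e_1$, set $e=e_1$ and $z'=z$.
Otherwise let $e$ be the largest element of $E\cap[0,s]$, so $e\ge e_1$.
Lemma~\ref{talweg} then gives $z'$ with $\hat h(z')\le e$ and
$$|z-z'|\le f(s)-f(e)\le f(s)-f(e_1)\in\m.$$
In both cases $e\in\m$, $z'\approx z$ and $\hat h(z')\le e$. Since
$1-|z'|\approx1/(1+|x|)$, the number $1-|z'|$ is a positive unit of $V$, and so
exceeds $e$. Therefore $x'=\kappa^{-1}(z')$ satisfies $x'\approx x$ and
$h(x')\le e$.
\end{proof}

\section{The Lifting Lemma}

{\bf In this section $n\ge1$ and $\Sigma_\F$ holds.} The induction in the next
section runs through the following class of maps.

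\begin{definition}
An {\em $\F$-chart of $R^n$} is a definable bijection $g\colon R^n\to R^n$ with
$g(0)=0$ such that
\begin{enumerate}
\item[\rm(a)] $g$ is Lipschitz, and for some $C\in\N$ we have
$|u|\le C(1+|g(u)|)$ for all $u$;
\item[\rm(b)] if $V\in\F$, $u,u'\in V^n$ and $g(u)\approx_V g(u')$, then
$u\approx_V u'$.
\end{enumerate}
\end{definition}

\noindent
Let $g$ be an $\F$-chart. By (a), $g(V^n)=V^n$ for every $V$. Also, the preimage
of a closed box is closed and bounded, so $g$ maps it homeomorphically onto the
box. Thus $g$ is a homeomorphism. By (b) and Lemma~\ref{cont}, it induces a
homeomorphism of $\bk_V^n$ for each $V\in\F$. A composition of $\F$-charts is an
$\F$-chart, and so is any definable bi-Lipschitz bijection of $R^n$ fixing $0$.

We first replace a Lipschitz function by a semilinear one that is infinitesimal at
the same points, for each $V\in\F$.

\begin{lemma}\label{major}
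Let $h\colon R^n\to R^{\ge0}$ be definable and Lipschitz. There is a finite
collection $\mathcal Z(h)$ of definable subsets of $R^n$ with the following
property. If $g$ is an $\F$-chart and $g^{-1}(Z)$ is semilinear for all
$Z\in\mathcal Z(h)$, then there are a Lipschitz semilinear
$l\colon R^n\to R^{\ge0}$ and $C\in\N$ such that for all $u\in R^n$ and $x=g(u)$:
\begin{enumerate}
\item[\rm(i)] $h(x)\le C\,l(u)$ and $l(u)\le h(x)+C(1+|u|)$;
\item[\rm(ii)] $h(x)=0$ if and only if $l(u)=0$;
\item[\rm(iii)] if $V\in\F$, $u\in V^n$ and $h(x)\in\m_V$, then $l(u)\in\m_V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $E$ from Lemma~\ref{levels} and add $0$ and $h(0)$ to it. Let
$\mathcal Z(h)$ consist of the nonempty sets among the $Z_e=\{x:h(x)\le e\}$,
$e\in E$. Given $g$, put
$$l(u)=\min\big\{e+d(u,g^{-1}(Z_e)):\ e\in E,\ Z_e\ne\emptyset\big\}.$$
This function is $1$-Lipschitz, and it is semilinear because we use the maximum
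norm. Let $C_0\in\N^{\ge1}$ be a Lipschitz constant of $h\circ g$. Then
$h(x)\le e+C_0\,d(u,g^{-1}(Z_e))$ for each of these $e$, so $h(x)\le C_0\,l(u)$.
The term with $e=h(0)$ gives
$$l(u)\le h(0)+|u|\le h(x)+(C_0+1)|u|.$$
This proves (i), and (ii) follows from (i) and $0\in E$. In the situation of (iii)
we have $x\in V^n$, so there are $e\in E\cap\m_V$ and $x'\in Z_e$ with
$x'\approx_V x$. By (b), $u'=g^{-1}(x')$ satisfies $u'\approx_V u$. Hence
$l(u)\le e+|u-u'|\in\m_V$.
\end{proof}

\noindent
For $a\in R$ and $b,c\ge0$ put
$$\Psi(a,b,c)=\frac cb\,\min\{\max\{a,0\},b\}\ \text{ if }b>0,\qquad
\Psi(a,0,c)=0.$$
Thus $0\le\Psi(a,b,c)\le c$.

\begin{lemma}\label{psi}
If $D\in R^{\ge0}$, $0\le c\le Db$ and $0\le c'\le Db'$, with $b,b'\ge0$, then
$$|\Psi(a,b,c)-\Psi(a',b',c')|\le|c-c'|+D\big(|a-a'|+2|b-b'|\big).$$
\end{lemma}
\begin{proof}
If $b'=0$, then $c'=0$ and the left side is at most $c=|c-c'|$. The case $b=0$ is
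symmetric. Otherwise put $s=\min\{\max\{a,0\},b\}$ and define $s'$ likewise. Then
$0\le s/b\le1$ and $|s-s'|\le|a-a'|+|b-b'|$, and the bound follows from
$$\frac{cs}{b}-\frac{c's'}{b'}
=(c-c')\frac sb+\frac{c'}{b'}\Big((s-s')+\frac sb\,(b'-b)\Big).\qedhere$$
\end{proof}

\begin{lemma}\label{lift}
Let $0=\xi_0\le\xi_1\le\dots\le\xi_m$ be definable Lipschitz functions on $R^n$,
and put $h_j=\xi_j-\xi_{j-1}$ for $1\le j\le m$. Let $g$ be an $\F$-chart of $R^n$
with $g^{-1}(Z)$ semilinear for all $Z\in\bigcup_j\mathcal Z(h_j)$. Then there are
semilinear functions $0=\lambda_0\le\dots\le\lambda_m$ on $R^n$ and an $\F$-chart
$$G(u,y)=(g(u),\theta(u,y))$$
of $R^{n+1}$ such that each $\theta(u,\cdot)$ is an odd increasing bijection of
$R$ with $\theta(u,\lambda_j(u))=\xi_j(g(u))$ for $0\le j\le m$.
\end{lemma}
\begin{proof}
Take $l_j$ for $h_j$ as in Lemma~\ref{major}, with a common constant $C$, and put
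$\lambda_j=l_1+\dots+l_j$. Throughout, $x$ stands for $g(u)$. Define
\begin{align*}
\theta_+(u,y)&=\sum_{j=1}^m\Psi\big(y-\lambda_{j-1}(u),\,l_j(u),\,h_j(x)\big)
+\max\{y-\lambda_m(u),0\},\\
\rho_+(x,z)&=\sum_{j=1}^m\Psi\big(z-\xi_{j-1}(x),\,h_j(x),\,l_j(u)\big)
+\max\{z-\xi_m(x),0\}.
\end{align*}
Both vanish when the last argument is $\le0$. Set
$$\theta(u,y)=\theta_+(u,y)-\theta_+(u,-y),\qquad
\rho(x,z)=\rho_+(x,z)-\rho_+(x,-z).$$
By (ii), $\theta(u,\cdot)$ maps $[\lambda_{j-1}(u),\lambda_j(u)]$ affinely and
bijectively onto $[\xi_{j-1}(x),\xi_j(x)]$, and it is a translation on
$[\lambda_m(u),\infty)$. So it is an odd increasing bijection, with inverse
$\rho(x,\cdot)$. Hence $G$ is a definable bijection with $G(0)=0$.

We check (a). The first inequality in (i) and Lemma~\ref{psi} with $D=C$ show that
$\theta_+$, and so $G$, is Lipschitz. By the second inequality in (i), replacing
$l_j(u)$ by $h_j(x)$ in the formula for $\rho_+$ lowers the $j$th summand by at
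most $C(1+|u|)$. After these replacements the formula gives $\max\{z,0\}$. Thus
$$|\rho(x,z)|\le|z|+mC(1+|u|),$$
and with (a) for $g$ this yields the required bound for $G$.

For (b), let $V\in\F$ and let $(u,y),(u',y')\in V^{n+1}$ have images
$(x,z)\approx(x',z')$. Then $u\approx u'$. It suffices to show
$\rho_+(x,z)\approx\rho_+(x',z')$, since the same argument applies to $-z,-z'$.
The last summand is Lipschitz in $(x,z)$. In the $j$th summand, corresponding
arguments of $\Psi$ differ by elements of $\m$. If $h_j(x)\in\m$, then
$l_j(u),l_j(u')\in\m$ by (iii), so both values of $\Psi$ lie in $\m$. Otherwise
$1/h_j(x)$ and $1/h_j(x')$ lie in $V$. Then by (i),
$$\frac{l_j(u)}{h_j(x)}\le1+\frac{C(1+|u|)}{h_j(x)}\in V,$$
and likewise for $u',x'$. So Lemma~\ref{psi} applies with some $D\in V$, and again
the two values differ by an element of $\m$.
\end{proof}

\section{Proof of simultaneous triangulation}

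The following theorem of Valette originates in \cite{V1}. The form we need, for
any o-minimal field and with integer Lipschitz constants, is the proposition in
\cite[\S2.1]{V2} together with the remark after it.

\begin{fact}\label{valette}
Let $A\subseteq R^{n+1}$ be definable with empty interior. There is a definable
homeomorphism $H$ of $R^{n+1}$, with $H$ and $H^{-1}$ Lipschitz, such that $H(A)$
is covered by the graphs of finitely many definable Lipschitz functions
$R^n\to R$.
\end{fact}

\begin{theorem}\label{chart}
Assume $\Sigma_\F$. For any definable $X_1,\dots,X_k\subseteq R^n$ there is an
$\F$-chart $g$ of $R^n$ such that all $g^{-1}(X_i)$ are semilinear.
\end{theorem}
\begin{proof}
For $n\le1$ the identity works. Assume the theorem for some $n\ge1$, and let
$X_1,\dots,X_k\subseteq R^{n+1}$. Apply Fact~\ref{valette} to
$A=\bigcup_i\bd X_i$. After a translation $H(0)=0$, so $H^{-1}$ is an $\F$-chart,
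and we may replace $X_i$ by $H(X_i)$. Now $A$ is covered by graphs of definable
Lipschitz functions. Sorting their absolute values pointwise, we get definable
Lipschitz functions $0=\xi_0\le\xi_1\le\dots\le\xi_m$ such that, with
$\xi_{-j}=-\xi_j$,
$$A\subseteq\Gamma(\xi_{-m})\cup\dots\cup\Gamma(\xi_m).$$
Put also $\xi_{\pm(m+1)}=\pm\infty$. Each set
$\{x\}\times(\xi_{j-1}(x),\xi_j(x))$ misses $\bd X_i$, so it is contained in or
disjoint from $X_i$. Define
\begin{align*}
B_{ij}&=\{x:(x,\xi_j(x))\in X_i\}&&(-m\le j\le m),\\
B'_{ij}&=\{x:\{x\}\times(\xi_{j-1}(x),\xi_j(x))\subseteq X_i\}&&(-m\le j\le m+1).
\end{align*}
The inductive assumption gives an $\F$-chart $g$ of $R^n$ under which all these
sets, and all members of $\mathcal Z(\xi_j-\xi_{j-1})$ for $1\le j\le m$, have
semilinear preimages. Take $G$ and the $\lambda_j$ from Lemma~\ref{lift}, and put
$\lambda_{-j}=-\lambda_j$ and $\lambda_{\pm(m+1)}=\pm\infty$. Then $G^{-1}(X_i)$
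is the union over $j$ of the sets
\begin{gather*}
\{(u,\lambda_j(u)):u\in g^{-1}(B_{ij})\},\\
\{(u,y):u\in g^{-1}(B'_{ij}),\ \lambda_{j-1}(u)<y<\lambda_j(u)\},
\end{gather*}
all of which are semilinear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equi}]
Theorem~\ref{chart} and the remarks on $\F$-charts give $(1)\Rightarrow(2)$.

Assume (2), and take $g$ for $X,X_1,\dots,X_k$ as in (3). The semilinear set
$P=g^{-1}(X)$ is closed and bounded. If $V\in\F$ and $X$ is $V$-bounded, then
$P\subseteq V^n$. As the norm attains a maximum on $P$ when $P\ne\emptyset$, this
makes $P$ $V$-bounded. Proposition~\ref{linear}, applied to $P$ and the sets
$g^{-1}(X_i)$, gives a complex $K$. Then $(g^{-1}|X,K)$ is a triangulation
compatible with the $X_i$, and it is a $V$-triangulation for each such $V$.
Multiplying $g^{-1}|X$ and $K$ by a positive integer that is a Lipschitz constant
for $g$, we obtain (3). Clearly $(3)\Rightarrow(4)$.

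Assume (4), and let $f$ be as in $\Sigma_\F$. Take $(\phi,K)$ for
$X_1=\Gamma(f)$ and $X_2=\{0\}\times[0,1]$. These sets are closed, so
$\phi(X_i)=|K_i|$ for subcomplexes $K_i$ of $K$. We show that the finite set
$$E=\{e\in[0,1]:\phi(e,f(e))\in\Ve(K)\}$$
contains a threshold for each $V\in\F$. Fix $V$, and let $\bar\phi$ be the
homeomorphism induced by $\phi$. We have
$$\st X_1\cap\st X_2=\{0\}\times J,\qquad J:=\{\st f(t):0\le t\in\m\}.$$
The map $\bar\phi$ takes this set onto $|M|$, where $M$ is the subcomplex
$\st K_1\cap\st K_2$ of $\st K$. Each simplex of $M$ is $\st S$ for a point or
edge $S\in K_2$. Here $\phi^{-1}(S)=\{0\}\times[c,c']$ with $c\le c'$, and $\phi$
maps the endpoints to the vertices of $S$. So
$\bar\phi^{-1}(\st S)=\{0\}\times[\st c,\st c']$, and by (\ref{vert}) the
endpoints of this segment go to vertices of $M$. Hence $J$ has a largest element
$\beta$, and $\bar\phi(0,\beta)$ is a vertex of $M$, thus of $\st K_1$. It is
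therefore the standard part of a vertex $\phi(e,f(e))$ of $K_1$. Since $\bar\phi$
is injective, $(0,\beta)=\st(e,f(e))$. So $e\in E\cap\m$ and $\st f(e)=\max J$. As
$f$ is increasing, $e$ is a $V$-threshold.
\end{proof}

\noindent
Together with Section~2 this also proves Theorem~\ref{main}.

\section{Two further results}

{\bf Uniformity in families.} Let $\Omega$ be the set of definable increasing
bijections $R^{\ge0}\to R^{\ge0}$. It is closed under sums, products, maxima,
composition and inversion.

\begin{corollary}\label{family}
Let $Z\subseteq R^m$ and $X_1,\dots,X_k\subseteq X\subseteq Z\times I^n$ be
definable, with all sections $X(a)$ closed. There are $N\in\N$,
$\omega\in\Omega$, and a definable family of triangulations $(\phi_a,K_a)$ of
$X(a)$, $a\in Z$, compatible with $X_1(a),\dots,X_k(a)$, such that $K_a$ has at
most $N$ simplexes and
\begin{equation}\label{modulus}
|x-y|\le|\phi_a(x)-\phi_a(y)|\le\omega(|x-y|)\qquad(x,y\in X(a)).
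\end{equation}
\end{corollary}
\begin{proof}
Add constants for all elements of $R$, and let $T$ now be the resulting theory.
Let $R^*\succeq R$ be $\kappa$-saturated, with $\kappa$ larger than the size of
the language. Sets and functions definable in $R$ are extended to $R^*$. Fix
$a\in Z(R^*)$, and apply Theorem~\ref{main} in $R^*$ to get a triangulation
$(\phi,K)$ of $X(a)$.

\smallskip\noindent
{\em Claim.} Some $\omega\in\Omega$ satisfies (\ref{modulus}) for $\phi$.

\smallskip\noindent
Suppose not. As $\Omega$ is closed under maxima, saturation gives $x,y\in X(a)$
such that $t=|x-y|$ and $s=|\phi(x)-\phi(y)|$ satisfy $s>\omega(t)$ for all
$\omega\in\Omega$. In particular $s,t>0$. The convex hull of $R$ is $T$-convex, so
$|K|$, and hence $s$, is bounded by an element of $R$. Put
$$V=\{z\in R^*:|z|\le F(1/s)\text{ for some }F\in\Omega\}.$$
This is a convex subring containing $1/s$ and, by the bound on $s$, all of $R$. It
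is $T$-convex, because each continuous definable $f\colon R\to R$ satisfies
$|f(z)-f(0)|\le F(|z|)$ for some $F\in\Omega$. Now $\phi$ is $V$-continuous and
$s\notin\m_V$, so $t\notin\m_V$. Thus $1/t\le F(1/s)$ for some $F\in\Omega$.
Define $\sigma\in\Omega$ by $\sigma(r)=1/F(1/r)$ for $r>0$. Then $\sigma(s)\le t$,
so $s\le\sigma^{-1}(t)$. This contradiction proves the claim.

\smallskip
Fix a formula, an integer $N$ and some $\omega\in\Omega$. Consider the condition
on $a$ that, for suitable parameters, the formula defines a triangulation of
$X(a)$ compatible with the $X_i(a)$, with at most $N$ simplexes, and satisfying
(\ref{modulus}). This condition is first order over $R$. By the claim each
$a\in Z(R^*)$ satisfies one such condition, so by saturation finitely many of them
cover $Z(R^*)$, and hence $Z$. Take the maxima of the corresponding $N$ and
$\omega$, and choose the parameters and vertices definably in $a$.
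\end{proof}

\noindent
In a polynomially bounded o-minimal expansion of the real field, each
$\omega\in\Omega$ satisfies $\omega(t)\le Ct^\alpha$ on $[0,2]$ for some
$C,\alpha>0$. This proves Corollary~\ref{holder}. For closed semialgebraic subsets
of $[-1,1]^n$ described by at most $D$ polynomials of degree at most $D$, the
numbers $N,C,\alpha$ can thus be taken to depend only on $n$ and $D$.

\bigskip\noindent
{\bf Tietze extension.} Section~7 of \cite{DM} derives from $V$-triangulation an
extension theorem for closed sets $X\subseteq Y$, and asks whether it suffices
that $X$ be closed in $Y$. It does, and no assumption on $\bk_V$ is needed. The
proof uses McShane's infimum formula in place of triangulation.

\begin{proposition}
Let $V$ be a proper convex subring, and let $X\subseteq Y\subseteq R^n$ be
definable and $V$-bounded, with $X$ closed in $Y$. Every definable
$f\colon X\to R$ that is continuous, $V$-continuous and has $V$-bounded image
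extends to a definable function on $Y$ with the same three properties.
\end{proposition}
\begin{proof}
Assume $X\ne\emptyset$, and take $c\in V$ with $|f|\le c$. For $t\ge0$ let
$\mu(t)$ be the infimum of $a+bt$ over all $a,b\ge0$ such that
$|f(x)-f(x')|\le a+b|x-x'|$ on $X$. Then $\mu$ is definable, increasing, concave,
continuous at $0$, and bounded by $2c$. For $t\in\m^{>0}$ we may take
$b=2c/\sqrt t$ and
$$a=\sup\{|f(x)-f(x')|:|x-x'|\le\sqrt t\,\}.$$
Here $a\in\m$, since a definable subset of $\m$ has its supremum in $\m$. So
$\mu(t)\in\m$, and also $\eta:=\mu(0)\in\m$. The function $\omega=\mu-\eta$ is
concave with $\omega(0)=0$, hence subadditive. Therefore
$$f_1(y)=\inf_{x\in X}\big(f(x)+\omega(|x-y|)\big)\qquad(y\in Y)$$
satisfies $|f_1(y)-f_1(y')|\le\omega(|y-y'|)$ and $|f_1|\le3c$. So $f_1$ has the
three properties, and $f-\eta\le f_1\le f$ on $X$. By the o-minimal Tietze theorem
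\cite[Chapter~8, (3.10)]{book} and truncation, $f-f_1|X$ extends to a continuous
definable $f_2\colon Y\to[0,\eta]$. Then $f_1+f_2$ is the desired extension.
\end{proof}

\end{document}
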